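\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\vec{u}}
\newcommand{\B}{\vec{b}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\RR}{\mathcal{R}_1}
\newcommand{\ep}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\numberwithin{equation}{section}
\subjclass[2020]{35Q35, 76W05}
\keywords{MHD equations, decay estimate, good unknown}

\begin{document}
\title[A short proof of temporal decay for MHD]{A short proof of the temporal decay for the 2D non-resistive incompressible MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

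\begin{abstract}
Wan \cite{Wan} proved that small $H^N\cap W^{5,1}$ perturbations ($N\ge8$) of a constant magnetic field give global solutions of the 2D viscous non-resistive MHD equations. These solutions stay bounded in $H^N$ and decay at explicit rates in $L^2$ and $\mathcal FL^1$. We give a short proof of the whole theorem. Its main step is to replace the magnetic perturbation $\B=\na^\perp\psi$ by $\B-\PP(\psi\p_y\B)$, where $\PP$ is the Leray projector. This one substitution removes the slowly decaying term from each of the two equations, and the remaining source is integrable in time in a single norm.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We study a viscous, perfectly conducting, incompressible fluid in the plane whose magnetic field $\vec e_1+\B$ is close to $\vec e_1=(1,0)$. The velocity $\U=(u,v)$ and the perturbation $\B=(b,B)$ are functions of $(t,x,y)\in\R^+\times\R^2$ and obey
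\begin{equation}\label{mhd}
\left\{
\begin{aligned}
&\p_t\U-\Delta\U-\p_x\B+\na\Pi=\vec F:=\B\cdot\na\B-\U\cdot\na\U,\\
&\p_t\B-\p_x\U=\vec G:=\B\cdot\na\U-\U\cdot\na\B,\\
&\operatorname{div}\U=\operatorname{div}\B=0,\qquad (\U,\B)|_{t=0}=(\U_0,\B_0).
\end{aligned}
\right.
\end{equation}

Lin, Xu and Zhang \cite{LXZ} constructed global small solutions under an admissibility condition on $\B_0$. Ren, Wu, Xiang and Zhang \cite{RWXZ} dropped that condition and obtained $L^2$ decay with a small loss in the exponent. T.~Zhang \cite{Zh} found an elementary proof of global existence, and Ding, Pan and Zhu \cite{DPZ} showed that smallness in $H^2$ is enough for it. The main theorems of these last two papers contain no decay rates. For the problem in three dimensions, see \cite{AZ,DZ}.

The work closest to ours is that of Wan \cite{Wan}. For integrable data, it removes the loss in the exponent, adds decay in $\mathcal FL^1\subset L^\infty$, and shows that $B$ decays faster than $b$. The proof treats $u,v,b,B$ one at a time. It uses several dozen linear estimates, frequency cutoffs that move with time, and integrations by parts in time. Cutoffs of the same kind appear in the later work \cite{JKRWZ} on the half plane. We know of no other proof of the full set of estimates in \cite{Wan}, and our aim is to give a short one.

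Put $V=(\U,\B)$ and $V_0=(\U_0,\B_0)$. Let $\RR$ be the Riesz transform in $x$, and let
$$\|f\|_{A^m}=\|\jp{k}^m\wh f(k)\|_{L^1},\qquad A=A^0=\mathcal FL^1 .$$
We measure decay by seven quantities $\N_i=\N_i(\U,\B)$, with exponents $\gamma_i$:
\begin{equation}\label{norms}
\begin{aligned}
\N_1&=\|\B\|_{H^3}, &\gamma_1&=1/4,\\
\N_2&=\||\na|^{-1}\B\|_{A^3}, &\gamma_2&=1/2,\\
\N_3&=\|\U\|_{H^1}+\|\RR\B\|_{L^2}, &\gamma_3&=1/2,\\
\N_4&=\|\na\U\|_{H^3}+\|\p_x\B\|_{H^2}, &\gamma_4&=3/4,\\
\N_5&=\|\p_x\U\|_{H^3}+\|\p_x\RR\B\|_{H^2},\qquad &\gamma_5&=1,\\
\N_6&=\|\U\|_{A^2}+\|\RR\B\|_{A^1}, &\gamma_6&=1,\\
\N_7&=\|\p_x\U\|_{A}, &\gamma_7&=5/4.
\end{aligned}
\end{equation}
With $D=\|\na\U\|_{H^N}+\|\p_x\B\|_{H^{N-1}}$, we set
$$X(T)=\sup_{0\le t\le T}\Big\{\|V(t)\|_{H^N}+\sum_{i=1}^7\jp{t}^{\gamma_i}\N_i(V(t))\Big\}+\|D\|_{L^2(0,T)} .$$

\begin{thm}\label{t1}
For each real $N\ge8$ there is $c_0>0$ with the following property. If $\operatorname{div}\U_0=\operatorname{div}\B_0=0$ and
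$$\ep:=\|V_0\|_{H^N}+\|\jp{k}^5\wh{V_0}\|_{L^\infty}\le c_0,$$
then \eqref{mhd} has a unique global solution $V\in C([0,\infty);H^N)$, and $X(T)\lesssim\ep$ uniformly in $T$.
\end{thm}

\begin{rem}
Theorem \ref{t1} contains \cite[Theorem 1.1]{Wan}. For the hypothesis, note that $\ep\lesssim\|V_0\|_{H^N}+\|V_0\|_{W^{5,1}}$. The conclusion in \cite{Wan} is a bound on $\|V\|_{L^\infty_tH^N}$, on $\|D\|_{L^2_t}$, and on
\begin{align*}
&\jp{t}^{\frac14}\|b\|_{L^2}
+\jp{t}^{\frac12}\big(\|(\U,B)\|_{L^2}+\||\na|^{-1}\jp{\na}b\|_{A}\big)
+\jp{t}^{\frac34}\big(\|\p_yu\|_{L^2}+\|\p_xb\|_{H^1}\big)\\
&+\jp{t}\big(\|\p_x\U\|_{H^2}+\|\p_xB\|_{L^2}+\|(\U,B,\RR\jp{\na}b)\|_{A}\big)
+\jp{t}^{\frac54}\|\p_xu\|_{A}.
\end{align*}
Since $\operatorname{div}\B=0$ gives $|\wh B|=|\wh{\RR\B}|$, each of these terms is controlled by $X$.
\end{rem}

We now describe the idea. Two nonlinear terms are too slow for a direct use of Duhamel's formula: $v\p_yb$ in $\vec G$ and $\p_x(b^2)$ in $\vec F$. Indeed, H\"older's inequality and \eqref{norms} bound $\|v\p_yb\|_{L^1}$ and $\|b^2\|_{L^2}$ only by $\jp{t}^{-3/4}$. We write $\B=\na^\perp\psi$ and pass to the unknown
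$$\vec w=\B-\PP(\psi\p_y\B).$$
The pair $(\U,\vec w)$ solves a system with the same linear part, in which \emph{both} slow terms are absent. One linear estimate and one bound on the source then control $\N_1,\dots,\N_6$ together. The quantity $\N_7$ needs no substitution, and the $H^N$ bound follows from a single symmetrization in frequency.

The substitution is a normal form in the sense of Shatah \cite{Sh}, and it has the shape of Alinhac's good unknown \cite{Al}. The device of trading $v$ for $-\p_t\psi$ is not new. It is used in the energy estimates of \cite{Zh}, and it underlies the integration by parts in time that \cite{Wan} applies to a frequency-localized piece of $v\p_yb$. What we add is that the correction needs no localization and repairs the momentum equation as well. From \cite{Wan} we also take the form of the symbol bounds, the $L^1_yL^2_x$ bound on $b\p_xb$, and the plan of closing the energy estimate through the time integrability of $\|\p_x\U\|_A$. The cross term in Section \ref{energy} is standard; see \cite{Zh,Wan}. All of these ingredients are proved below. The only result on MHD that we quote is local well-posedness.

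\begin{proof}[Proof of Theorem \ref{t1}]
Let $[0,T^*)$ be the maximal interval of existence. By Section \ref{pre}, $X$ is finite and continuous on it, and $X(0)\lesssim\ep$. In Section \ref{final} we show that
\begin{equation}\label{claim}
X(T)\lesssim\ep+X(T)^{3/2}\qquad\text{whenever }T<T^*,\ \ep\le1,\ X(T)\le1 .
\end{equation}
For small $c_0$, continuity then forces $X(T)\lesssim\ep$ for all $T<T^*$. In particular $\|V\|_{H^N}$ stays bounded, so $T^*=\infty$.
\end{proof}

Section \ref{pre} collects elementary facts. Section \ref{rep} bounds the linear propagator and derives the system for $(\U,\vec w)$. The linear and nonlinear decay estimates are in Section \ref{decay}, the energy estimate is in Section \ref{energy}, and Section \ref{final} combines them.

\smallskip
\noindent{\bf Notations.} Constants in $\lesssim$ and $\approx$ depend at most on $N$. We write $\jp{a}=(1+|a|^2)^{1/2}$ and $\na^\perp=(\p_y,-\p_x)$, and $(\cdot|\cdot)$ is the $L^2$ inner product. For a frequency $k=(\xi,\eta)$ we put
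$$r=|k|,\qquad \theta=|\xi|/r,\qquad \rho=r/\jp{r},$$
and $\xi_j,r_j,\theta_j$ refer to a frequency $k_j$. We use the norms $\|f\|_{H^m}=\|\jp{r}^m\wh f\|_{L^2}$ and $\|f\|_{\dot H^m}=\|r^m\wh f\|_{L^2}$. The Leray projector satisfies $|\wh{\PP f}|\le|\wh f|$, and it acts on a pair of vector fields entry by entry. Throughout,
$$s=\tfrac{17}4,\qquad \delta=\tfrac1{64},\qquad \kappa(t)=1+t^{-7/8}.$$

\section{Preliminaries}\label{pre}

We use the following standard local theory. For divergence-free $V_0\in H^N$, system \eqref{mhd} has a solution $V\in C([0,T];H^N)$ with $\na\U\in L^2(0,T;H^N)$, where $T>0$ depends only on $N$ and $\|V_0\|_{H^N}$. The solution is unique in $L^\infty(0,T;H^N)$. Without the background field, this is proved by the energy method in \cite{FMRR}. The terms $\p_x\B$ and $\p_x\U$ do not affect that proof, because they commute with Fourier multipliers and cancel in each energy identity.

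Next we introduce the potential. Define $\psi_0$ by $\B_0=\na^\perp\psi_0$ with $|\wh{\psi_0}|=r^{-1}|\wh{\B_0}|\le\ep r^{-1}\jp{r}^{-5}$, so that $\|\psi_0\|_{A^3}\lesssim\ep$. Put $q=vb-uB$. The divergence conditions give $\p_x\U=-\na^\perp v$ and $\vec G=-\na^\perp q$. Hence $\psi(t)=\psi_0-\int_0^t(v+q)\,d\tau$ satisfies
\begin{equation}\label{psi}
\B=\na^\perp\psi,\qquad q=\U\cdot\na\psi,\qquad \p_t\psi=-v-q .
\end{equation}
In particular $|\wh\B|=r|\wh\psi|$, $|\wh B|=\theta|\wh\B|$ and $|\wh{\na B}|=|\wh{\p_x\B}|$.

Since $H^{m+2}\subset A^m$, the function $\psi$ is $C^1$ in time with values in $A^3$. Moreover $\N_2=\|\psi\|_{A^3}$, and $\N_i\lesssim\|V\|_{H^N}$ for $i\ne2$. It follows that $X$ is continuous, that $X(0)\lesssim\ep$, and that
\begin{equation}\label{short}
\sum_{i=1}^7\N_i(V(t))\lesssim\ep+\sup_{\tau\le t}\|V(\tau)\|_{H^N}\qquad\text{if }t\le1\text{ and }X(t)\le1 .
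\end{equation}

\begin{lemma}
For fixed $m\ge0$,
\begin{gather}
\|fg\|_{H^m}\lesssim\|f\|_A\|g\|_{H^m}+\|f\|_{\dot H^m}\|g\|_A,\label{P1}\\
\|fg\|_{H^m}\lesssim\|f\|_{A^m}\|g\|_{H^m},\qquad \|fg\|_{A^m}\lesssim\|f\|_{A^m}\|g\|_{A^m}.\label{P2}
\end{gather}
For fixed $\beta>1$ and $0\le\gamma\le\beta$,
\begin{equation}\label{conv}
\int_0^t\kappa(t-\tau)\jp{t-\tau}^{-\gamma}\jp{\tau}^{-\beta}\,d\tau\lesssim\jp{t}^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
If $k=k_1+k_2$, then $\jp{r}^m\lesssim r_1^m+\jp{r_2}^m$ and $\jp{r}^m\lesssim\jp{r_1}^m\jp{r_2}^m$. Young's inequality gives \eqref{P1} and \eqref{P2}.

The bound \eqref{conv} is clear for $t\le2$. For $t\ge2$, the integrand is $\lesssim\jp{t}^{-\gamma}\jp{\tau}^{-\beta}$ on $[0,t/2]$, and it is $\lesssim\jp{t}^{-\gamma}\kappa(t-\tau)\jp{t-\tau}^{-\beta}$ on $[t/2,t]$.
\end{proof}

\section{The integral representation and the good unknown}\label{rep}

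Let $S(t)$ be the Fourier multiplier $e^{tL}$, acting on pairs of vector fields, where
$L=\left(\begin{smallmatrix}-r^2&i\xi\\ i\xi&0\end{smallmatrix}\right)$. Then \eqref{mhd} reads
\begin{equation}\label{DV}
V(t)=S(t)V_0+\int_0^tS(t-\tau)\PP(\vec F,\vec G)(\tau)\,d\tau .
\end{equation}

\begin{prop}\label{symbol}
Entry by entry,
$$|e^{tL}|\lesssim e^{-r^2t/32}\begin{pmatrix}1&1\\1&1\end{pmatrix}
+\mathbf 1_{\theta<r}\,e^{-\theta^2t}\begin{pmatrix}\theta^2/r^2&\theta/r\\ \theta/r&1\end{pmatrix}.$$
\end{prop}

\begin{proof}
The eigenvalues of $L$ are $\lambda_\pm=\frac12(-r^2\pm\sqrt{r^4-4\xi^2})$, and
$$e^{tL}=e^{\lambda_-t}I+\Phi\begin{pmatrix}\lambda_+&i\xi\\ i\xi&-\lambda_-\end{pmatrix},\qquad
\Phi=\int_0^te^{\lambda_+\tau+\lambda_-(t-\tau)}\,d\tau .$$
We always have $\operatorname{Re}\lambda_-\le-r^2/2$. When the eigenvalues are real, we also have $\lambda_+=\xi^2/\lambda_-\in[-2\theta^2,-\theta^2]$.

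If $\theta\le r/4$, the eigenvalues are real and $\lambda_+-\lambda_-\ge r^2/2$. Thus $|\Phi|\le2r^{-2}e^{-\theta^2t}$, and we conclude from $|\lambda_+|\le2\theta^2$, $|\xi|=\theta r$ and $|\lambda_-|\le r^2$.

If $\theta>r/4$, then $\operatorname{Re}\lambda_\pm\le-r^2/16$. The numbers $|\lambda_\pm|$ and $|\xi|=|\lambda_+\lambda_-|^{1/2}$ are at most $r^2+|\lambda_+-\lambda_-|$, and
\[(r^2+|\lambda_+-\lambda_-|)\,|\Phi|\le(r^2t+2)e^{-r^2t/16}\lesssim e^{-r^2t/32}.\qedhere\]
\end{proof}

The next identity is the heart of the proof.

\begin{prop}\label{good}
Let $Q=\psi\p_y\B$, $\vec w=\B-\PP Q$ and $W=(\U,\vec w)$. Then
\begin{equation}\label{DW}
W(t)=S(t)W(0)+\int_0^tS(t-\tau)\PP(\vec F^\sharp,\vec G^\sharp)(\tau)\,d\tau,
\end{equation}
where
\begin{align*}
\vec F^\sharp&=\p_y(\psi\p_x\B)-\operatorname{div}(\U\otimes\U),\\
\vec G^\sharp&=b\p_x\U-u\p_x\B-\p_x(\psi\p_y\U)+\vec C,\qquad
\vec C=q\,\p_y\na^\perp\psi+\psi\,\p_y\na^\perp q .
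\end{align*}
\end{prop}

\begin{proof}
By \eqref{psi},
$$\B\cdot\na\B=\p_y\psi\,\p_x\B-\p_x\psi\,\p_y\B=\p_y(\psi\p_x\B)-\p_xQ .$$
Therefore $\p_t\U-\Delta\U-\p_x\vec w=\PP\vec F^\sharp$. For the second equation, we compare
\begin{align*}
\vec G&=-v\p_y\B-u\p_x\B+b\p_x\U+B\p_y\U,\\
\p_tQ&=-v\p_y\B+\psi\p_x\p_y\U-\vec C .
\end{align*}
Since $B=-\p_x\psi$, their difference is $\vec G^\sharp$. Hence $\p_t\vec w-\p_x\U=\PP\vec G^\sharp$.
\end{proof}

\section{Linear and nonlinear decay estimates}\label{decay}

The linear estimates rest on two facts. Let $t>0$, $1\le p\le\infty$, $j\ge0$ and $a>-2/p$. Then
\begin{equation}\label{basic}
\|r^ae^{-cr^2t}\|_{L^p(\R^2)}=Ct^{-\frac a2-\frac1p},\qquad
\|\theta^je^{-\theta^2t}\|_{L^p(\mathbb S^1)}\lesssim\jp{t}^{-\frac j2-\frac1{2p}} .
\end{equation}
The first is scaling. The second holds because $\theta=|\cos\omega|$, where $\omega$ is the polar angle, and the zeros of $\cos\omega$ are simple.

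\subsection{Decay estimate I}
For a pair of vector fields $U=(\vec f,\vec g)$, let $\|U\|_Z$ be the infimum of $M+\|h\|_{L^2}$ over all constants $M\ge0$ and functions $h(k)\ge0$ such that
$$\jp{r}^s|\wh{\vec f}\,|\le M+r\jp{r}h,\qquad \jp{r}^s|\wh{\vec g}\,|\le M+|\xi|h .$$
This is a norm, and $\PP$ does not increase it. Directly from the definition,
\begin{equation}\label{Z}
\|U\|_Z\le\|\jp{r}^s\wh U\|_{L^\infty},\qquad
\|(\operatorname{div}f,\p_xg)\|_Z\lesssim\|f\|_{H^{s-1}}+\|g\|_{H^s}.
\end{equation}

\begin{lemma}\label{lin1}
For $1\le i\le6$ and $t>0$, we have $\N_i(S(t)U)\lesssim\kappa(t)\jp{t}^{-\gamma_i}\|U\|_Z$.
\end{lemma}

\begin{proof}
We may assume $M+\|h\|_{L^2}\le1$. Write $S(t)U=(U_1,U_2)$ and set
$$\HH=\jp{r}^{-s}e^{-r^2t/32}(1+r\jp{r}h),\qquad
\G=\mathbf 1_{\theta<r}\jp{r}^{-s}e^{-\theta^2t}(1+\theta\jp{r}h).$$
Proposition \ref{symbol} gives
$$|\wh{U_2}|\lesssim\HH+\G,\qquad
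z:=\jp{r}|\wh{U_1}|+\theta|\wh{U_2}|\lesssim\jp{r}\HH+\theta\rho^{-1}\G .$$
We claim that for $p\in\{1,2\}$, $a\ge-1/p$ and $j\ge0$,
\begin{align}
\|\rho^a\jp{r}^{5-\frac2p}\HH\|_{L^p}&\lesssim\kappa(t)\jp{t}^{-\frac a2-\frac1p},\label{H}\\
\|\theta^j\rho^a\jp{r}^{4-\frac2p}\G\|_{L^p}&\lesssim\jp{t}^{-\frac j2-\frac1{2p}}.\label{G}
\end{align}

Let $\frac1\ell=\frac1p-\frac12$. By H\"older's inequality, the left side of \eqref{H} is at most
$$\|\rho^a\jp{r}^{\frac34-\frac2p}e^{-r^2t/32}\|_{L^p}+\|\rho^{a+1}\jp{r}^{\frac74-\frac2\ell}e^{-r^2t/32}\|_{L^\ell}.$$
For $t\ge1$, the Gaussian absorbs the powers of $\jp{r}$, and \eqref{basic} bounds both terms by $Ct^{-a/2-1/p}$. For $t\le1$, the region $r\le1$ contributes $O(1)$, and by \eqref{basic} the region $r\ge1$ contributes $O(t^{-3/8}+t^{-7/8})$. This proves \eqref{H}.

On the support of $\G$ we have $\theta\lesssim\rho$, hence $\theta\lesssim\theta^{1/2}\rho^{1/2}$. So the left side of \eqref{G} is at most a constant times
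$$\|\theta^je^{-\theta^2t}\rho^a\jp{r}^{-\frac14-\frac2p}\|_{L^p}
+\|\theta^{j+\frac12}e^{-\theta^2t}\rho^{a+\frac12}\jp{r}^{-\frac14-\frac2\ell}\|_{L^\ell}.$$
Both norms factor in polar coordinates. The radial factors are finite, and \eqref{basic} bounds both angular factors by $C\jp{t}^{-j/2-1/(2p)}$. This proves \eqref{G}.

The lemma follows by using \eqref{H} and \eqref{G} with the parameters below. In the third row we use $\theta/\rho\lesssim(\theta/\rho)^{1/2}$ on the support of $\G$.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|cc|cc}
i&\N_i(S(t)U)\approx&a\text{ in \eqref{H}}&\text{exponent}&(j,a)\text{ in \eqref{G}}&\text{exponent}\\ \hline
1&\|\jp{r}^3\wh{U_2}\|_{L^2}&0&1/2&(0,0)&1/4\\
2&\|\rho^{-1}\jp{r}^2\wh{U_2}\|_{L^1}&-1&1/2&(0,-1)&1/2\\
3&\|z\|_{L^2}&0&1/2&(\frac12,-\frac12)&1/2\\
4&\|\rho\jp{r}^3z\|_{L^2}&1&1&(1,0)&3/4\\
5&\|\theta\rho\jp{r}^3z\|_{L^2}&1&1&(2,0)&5/4\\
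6&\|\jp{r}z\|_{L^1}&0&1&(1,-1)&1
\end{array}
$$
In row $i$, both exponents are at least $\gamma_i$.
\end{proof}

\subsection{Decay estimate II}

\begin{lemma}\label{lin2}
For $t>0$, the quantity $\N_7(S(t)U)$ is at most $C\kappa(t)\jp{t}^{-5/4}$ times any one of
$$\|\jp{r}^5\wh U\|_{L^\infty},\qquad \||\na|^{-1}U\|_{H^3},\qquad \|U\|_{H^2}+\|\wh U\|_{L^2_\xi L^\infty_\eta}.$$
\end{lemma}

\begin{proof}
By Proposition \ref{symbol}, $\N_7(S(t)U)\lesssim\|K\wh U\|_{L^1}$ with $K=re^{-r^2t/32}+\theta^2e^{-\theta^2t}$. We have
$$\|\jp{r}^{-5}K\|_{L^1}+\|r\jp{r}^{-3}K\|_{L^2}+\|\mathbf 1_{r\le1}K\|_{L^2_\xi L^1_\eta}\lesssim\kappa(t)\jp{t}^{-5/4}.$$
For the first two norms this follows from \eqref{basic}. In the third, the Gaussian term is handled by scaling, and the other term is bounded by its norm in $L^2(r\le1)$. H\"older's inequality now gives the three bounds. For the last of them, use the second norm on $r>1$ and the third on $r\le1$.
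\end{proof}

\subsection{Nonlinear estimates}
From now on $\ep\le1$, $X=X(T)\le1$ and $0\le t\le T$. We say that a norm has \emph{rate} $\gamma$ if it is $\lesssim X\jp{t}^{-\gamma}$. We need the following rates:
\begin{equation}\label{rates}
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l}
\delta&\|\B\|_{H^{s+2}}\\
1/4&\|\B\|_{H^3}\\
1/4+\delta&\|\U\|_{H^{s+2}}\\
1/2&\|\psi\|_{A^3},\ \|\B\|_{A^2},\ \|\U\|_{H^s}\\
1/2+\delta&\|\na\U\|_{H^s},\ \|\p_x\B\|_{H^{s-1}}\\
3/4&\|\na\U\|_{H^3},\ \|\p_x\B\|_{H^2},\ \|\na B\|_{H^2}\\
1&\|\U\|_{A^2},\ \|B\|_{A},\ \|\p_x\B\|_A,\ \|\p_x\U\|_{L^2}
\end{array}
\end{equation}
The entries without $s$ come from the definition of $X$. For the others, interpolate $\N_1$ and $\N_4$ with $\|V\|_{H^8}\le X$. This gives the rates
$$\tfrac14\cdot\tfrac{8-m}5\ \text{ for }\|\B\|_{H^m},\qquad
\tfrac34\cdot\tfrac{7-m}4\ \text{ for }\|\na\U\|_{H^m},\qquad
\tfrac34\cdot\tfrac{7-m}5\ \text{ for }\|\p_x\B\|_{H^m},$$
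valid for $3\le m\le7$. Thus $\|\B\|_{H^{s+2}}$, $\|\na\U\|_{H^{s+1}}$, $\|\na\U\|_{H^s}$ and $\|\p_x\B\|_{H^{s-1}}$ have rates $\frac7{80}$, $\frac{21}{64}$, $\frac{33}{64}$ and $\frac9{16}$. Since $\|\U\|_{L^2}$ has rate $\frac12$, \eqref{rates} follows.

\begin{lemma}\label{source}
We have $\|(\vec F^\sharp,\vec G^\sharp)(t)\|_Z\lesssim X^2\jp{t}^{-1-\delta}$ and $\|W(0)\|_Z\lesssim\ep$.
\end{lemma}

\begin{proof}
For the terms in divergence form we use \eqref{Z}, together with these consequences of \eqref{P1}:
\begin{align*}
\|\U\otimes\U\|_{H^{s-1}}&\lesssim\|\U\|_A\|\U\|_{H^s},\\
\|\psi\p_x\B\|_{H^{s-1}}&\lesssim\|\psi\|_A\|\p_x\B\|_{H^{s-1}}+\|\B\|_{H^s}\|\p_x\B\|_A,\\
\|\psi\p_y\U\|_{H^s}&\lesssim\|\psi\|_A\|\na\U\|_{H^s}+\|\B\|_{H^s}\|\U\|_{A^1}.
\end{align*}

Next, if $k=k_1+k_2$, then $\jp{r}^s|\xi_2|\lesssim\jp{r_1}^s|\xi_2|+r_2^s|\xi_1|+r_2^s|\xi|$. Hence
$$\jp{r}^s|\wh{f\p_xg}|\lesssim\|f\|_{H^s}\|\p_xg\|_{L^2}+\|\p_xf\|_{L^2}\|g\|_{\dot H^s}+|\xi|\,\big(|\wh f|*(r^s|\wh g|)\big).$$
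The convolution has $L^2$ norm at most $\|f\|_A\|g\|_{\dot H^s}$. Therefore
\begin{align*}
\|(0,b\p_x\U)\|_Z&\lesssim\|\B\|_{H^s}\|\p_x\U\|_{L^2}+(\|\p_x\B\|_{L^2}+\|\B\|_A)\|\na\U\|_{H^s},\\
\|(0,u\p_x\B)\|_Z&\lesssim\|\U\|_{H^s}\|\p_x\B\|_{L^2}+(\|\p_x\U\|_{L^2}+\|\U\|_A)\|\B\|_{H^s}.
\end{align*}

The term $\vec C$ is trilinear in $(\psi,\U,\B)$ and carries two derivatives. If $k=k_1+k_2+k_3$, then $\jp{r}^s(r_1+r_2+r_3)^2\lesssim r_1^{s+2}+\jp{r_2}^{s+2}+\jp{r_3}^{s+2}$. Using $L^1*L^2*L^2\subset L^\infty$, we get
\begin{align*}
\|\jp{r}^s\wh{\vec C}\|_{L^\infty}\lesssim{}&\|\B\|_{H^{s+1}}\|\U\|_A\|\B\|_{L^2}\\
&+\|\psi\|_A\big(\|\U\|_{H^{s+2}}\|\B\|_{L^2}+\|\U\|_{L^2}\|\B\|_{H^{s+2}}\big).
\end{align*}
In every product on the right of these six estimates, the rates in \eqref{rates} add up to at least $1+\delta$. This proves the first assertion.

For the second, $\|V_0\|_Z\le\ep$ by \eqref{Z}, and
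$$\|\jp{r}^s\wh{Q(0)}\|_{L^\infty}\lesssim\|\jp{r}^s\wh{\psi_0}\|_{L^{4/3}}\|\jp{r}^{s+1}\wh{\B_0}\|_{L^4}\lesssim\ep^2 .$$
Here we used $\jp{r}^s|\wh{\psi_0}|\le\ep r^{-1}\jp{r}^{-3/4}$ and $(\jp{r}^{s+1}|\wh{\B_0}|)^2\le\ep\jp{r}^8|\wh{\B_0}|$.
\end{proof}

The next lemma lets us return from $W$ to $V$.

\begin{lemma}\label{corr}
For $1\le i\le6$, we have $\N_i(0,\PP Q)\lesssim X^2\jp{t}^{-\gamma_i}$.
\end{lemma}

\begin{proof}
Note that $\p_xQ=-B\p_y\B+\psi\p_x\p_y\B$. By \eqref{P1}, \eqref{P2} and \eqref{rates},
\begin{align*}
\|Q\|_{H^3}&\lesssim\|\psi\|_{A^3}\|\B\|_{H^4}\lesssim X^2\jp{t}^{-1/2},\\
\|\p_xQ\|_{H^2}&\lesssim\|B\|_A\|\B\|_{H^3}+\|B\|_{\dot H^2}\|\B\|_{A^1}+\|\psi\|_{A^2}\|\p_x\B\|_{H^3}\lesssim X^2\jp{t}^{-1},\\
\|Q\|_{A^1}&\lesssim\|\psi\|_{A^1}\|\B\|_{A^2}\lesssim X^2\jp{t}^{-1}.
\end{align*}
The first line covers $i=1,3$, the second covers $i=4,5$, and the third covers $i=6$.

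For $i=2$, write $Q=\p_y(\psi\B)-b\B$. Since $r^{-1}$ is integrable on $r\le1$,
\begin{align*}
\||\na|^{-1}Q\|_{A^3}&\lesssim\|\psi\B\|_{A^3}+\|b\B\|_{A^2}+\|\wh{b\B}\|_{L^\infty}\\
&\lesssim\|\psi\|_{A^3}\|\B\|_{H^5}+\|\B\|_{L^2}^2\lesssim X^2\jp{t}^{-1/2}.\qedhere
\end{align*}
\end{proof}

\section{The energy estimate in $H^N$}\label{energy}

The goal of this section is the bound
\begin{equation}\label{HN}
\sup_{t\le T}\|V\|_{H^N}^2+\int_0^TD^2\,dt\lesssim\ep^2+X^3 .
\end{equation}
Every error term will be controlled by
$$\mathcal E=\|V\|_{H^N}(D+\N_6)D+\N_7\|V\|_{H^N}^2,\qquad\text{for which}\quad\int_0^T\mathcal E\,dt\lesssim X^3 .$$

Each term of $\vec F$ and $\vec G$ has the form $b\,\p_xg$ or $f\,\p g$, where $g$ is a component of $V$ and $f\in\{u,v,B\}$. For such $f$ we have $\|f\|_A+\|f\|_{\dot H^{N-1}}\lesssim\N_6+D$. So \eqref{P1} gives
\begin{equation}\label{FG}
\|(\vec F,\vec G)\|_{H^{N-1}}\,D\lesssim\mathcal E .
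\end{equation}

For $R\ge1$, let $\Lambda$ be the multiplier with symbol $\min(r,R)^N$. Then
$$\tfrac12\tfrac d{dt}\|\Lambda V\|_{L^2}^2+\|\na\Lambda\U\|_{L^2}^2=(\Lambda\vec F|\Lambda\U)+J,\qquad J=(\Lambda\vec G|\Lambda\B).$$
The first term on the right is at most $\|\vec F\|_{H^{N-1}}D\lesssim\mathcal E$. We show that $|J|\lesssim\mathcal E$, uniformly in $R$.

Let $\mu(r)=r^2\min(r,R)^{2N}$. Since $\vec G=-\na^\perp(\U\cdot\na\psi)$,
$$J=c\int_{k_1+k_2+k_3=0}\mu(r_3)\,\big(\wh\U(k_1)\cdot k_2\big)\,\wh\psi(k_2)\wh\psi(k_3)$$
for an absolute constant $c$, and the integral converges absolutely. Because $\wh\U(k_1)\cdot k_1=0$, the factor $\wh\U(k_1)\cdot k_2$ changes sign when $k_2$ and $k_3$ are exchanged, and its modulus is $|\wh\U(k_1)|\,|k_1\times k_2|/r_1$. We may therefore replace $\mu(r_3)$ by $\mu(r_3)-\mu(r_2)$ and integrate over $r_2\le r_3$ only. There $|\mu(r_3)-\mu(r_2)|\lesssim r_1r_3^{2N+1}$, so
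$$|J|\lesssim\int_{\substack{k_1+k_2+k_3=0\\ r_2\le r_3}}\sigma\,|\wh\U(k_1)|\,|\wh\B(k_2)|\,|\wh\B(k_3)|,\qquad
\sigma=\frac{|k_1\times k_2|}{r_2}\,r_3^{2N}.$$
If $r_1\le r_2$, then $r_3\le2r_2$ and $|k_1\times k_2|\le r_2(|\xi_1|+r_1\theta_2)$. If $r_2\le r_1$, then $r_3\le2r_1$ and $|k_1\times k_2|=|k_2\times k_3|\le r_2r_3(\theta_2+\theta_3)$. In both cases,
$$\sigma\lesssim(|\xi_1|+r_1\theta_2)\,r_2^Nr_3^N+(\theta_2+\theta_3)\,r_1^{N+1}r_3^N .$$
Recall that $\theta|\wh\B|=|\wh B|$ and $\|B\|_{\dot H^N}\le D$. Young's inequality now yields
$$|J|\lesssim\|\p_x\U\|_A\|\B\|_{H^N}^2+(\|\na\U\|_A+\|B\|_A)D\|\B\|_{H^N}+D^2\|\B\|_A\lesssim\mathcal E .$$

Integrate in time, let $R\to\infty$, and add the time integral of the identity $\frac12\frac d{dt}\|V\|_{L^2}^2+\|\na\U\|_{L^2}^2=0$. The result is
\begin{equation}\label{HN1}
\sup_{t\le T}\|V\|_{H^N}^2+\int_0^T\|\na\U\|_{H^N}^2\,dt\lesssim\ep^2+X^3 .
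\end{equation}

It remains to recover $\p_x\B$. By \eqref{mhd},
$$\|\p_x\B\|_{H^{N-1}}^2=\tfrac d{dt}(\U|\p_x\B)_{H^{N-1}}-(\Delta\U+\vec F|\p_x\B)_{H^{N-1}}+(\p_x\U|\p_x\U+\vec G)_{H^{N-1}}.$$
Together with \eqref{FG}, this gives
$$\tfrac12\|\p_x\B\|_{H^{N-1}}^2\le\tfrac d{dt}(\U|\p_x\B)_{H^{N-1}}+C\|\na\U\|_{H^N}^2+C\mathcal E .$$
Integrating in time and using \eqref{HN1} proves \eqref{HN}.

\section{The estimates on $\U$ and $\B$ and proof of \eqref{claim}}\label{final}

By \eqref{HN} and \eqref{short}, it suffices to show that
\begin{equation}\label{goal}
\N_i(V(t))\lesssim(\ep+X^2)\jp{t}^{-\gamma_i}\qquad\text{for }1\le t\le T,\quad 1\le i\le7 .
\end{equation}
In this range $\kappa(t)\le2$.

\subsection{The estimate of $\N_1,\dots,\N_6$}
Apply Lemmas \ref{lin1} and \ref{source} to \eqref{DW}. This gives
$$\N_i(W(t))\lesssim\ep\jp{t}^{-\gamma_i}+X^2\int_0^t\kappa(t-\tau)\jp{t-\tau}^{-\gamma_i}\jp{\tau}^{-1-\delta}\,d\tau .$$
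Since $\gamma_i\le1$, the integral is $\lesssim\jp{t}^{-\gamma_i}$ by \eqref{conv}. As $V=W+(0,\PP Q)$, Lemma \ref{corr} yields \eqref{goal} for $i\le6$.

\subsection{The estimate of $\N_7$}
Here we use \eqref{DV}. Recall that $\vec F=\operatorname{div}(\B\otimes\B-\U\otimes\U)$ and $\vec G=-\na^\perp(vb-uB)$. Apart from $\p_x(b^2)$, each term is a first derivative of a product $fg$, where $f\in\{u,v,B\}$ and $g$ is a component of $V$. By \eqref{P1} and \eqref{rates},
$$\|fg\|_{H^3}\lesssim\|f\|_A\|V\|_{H^3}+\|f\|_{\dot H^3}\|V\|_A\lesssim X^2\jp{t}^{-5/4}.$$
For the remaining term $\p_x(b^2)=2b\p_xb$, we have
\begin{align*}
\|b\p_xb\|_{H^2}&\lesssim\|b\|_{A^2}\|\p_xb\|_{H^2}\lesssim X^2\jp{t}^{-5/4},\\
\|\wh{b\p_xb}\|_{L^2_\xi L^\infty_\eta}&\lesssim\int_\R\|b\|_{L^\infty_x}\|\p_xb\|_{L^2_x}\,dy
\lesssim\|b\|_{L^2}^{1/2}\|\p_xb\|_{L^2}^{3/2}\lesssim X^2\jp{t}^{-5/4}.
\end{align*}
The last line uses Minkowski's inequality, Plancherel's identity in $x$, and $\|b\|_{L^\infty_x}^2\lesssim\|b\|_{L^2_x}\|\p_xb\|_{L^2_x}$.

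We apply the first bound of Lemma \ref{lin2} to $V_0$, the second to the terms $\p(fg)$, and the third to $b\p_xb$. None of the three norms is increased by $\PP$. With \eqref{conv}, we obtain
\begin{align*}
\N_7(V(t))&\lesssim\ep\jp{t}^{-5/4}+X^2\int_0^t\kappa(t-\tau)\jp{t-\tau}^{-5/4}\jp{\tau}^{-5/4}\,d\tau\\
&\lesssim(\ep+X^2)\jp{t}^{-5/4}.
\end{align*}
This proves \eqref{goal}, and with it \eqref{claim} and Theorem \ref{t1}. \qed

\end{document}
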